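\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CW}{\mathcal{W}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\bs}{\backslash}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Local Integrability of Bessel Functions on $\GL(n)$]{An Elementary Proof of the Local Integrability of Bessel Functions on $\GL(n)$}
\author{Claude}
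\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper gives a short proof of X. Miao's theorem that the Bessel functions of $\GL_n(\BQ_p)$ are locally integrable. The proof is valid over every non-archimedean local field. It consists of a cyclic vector computation of the support of a Howe vector, an average over a compact torus in the manner of G. Stevens, and a row by row estimate of one positive integral. It needs no Shalika germs, no enumeration of Kloosterman sets, and no Casselman--Shalika formula.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction, Background and History}

Classical Bessel functions enter number theory as the kernels of the Voronoi and Kuznetsov formulas. In representation theory they describe the action of the Weyl element of $\GL_2(\BR)$ on Whittaker functions, and in this form they have analogues over $p$-adic fields and in every rank. These analogues are to the Kuznetsov formula what characters are to the Selberg trace formula. One therefore asks whether they are locally integrable, as characters are by Harish-Chandra's theorem.

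For $\GL(2)$ the answer follows from work of D. Soudry \cite{So84} and E. M. Baruch \cite{Ba97}, and the case of $\GL(3)$ is due to Baruch \cite{Ba04}. X. Miao \cite{Mia22} proved local integrability on $\GL_n(\BQ_p)$ for all $n$. That proof passes from Bessel functions to orbital integrals by a theorem of Baruch \cite{Ba05}, and then to Kloosterman sums by the germ expansion of H. Jacquet and Y. Ye \cite{JY96} \cite{JY99}. The sums are estimated by G. Stevens' method \cite{Ste87}, the formula of Dabrowski and Reeder \cite{DR98}, and a long case analysis of congruences among minors.

In this paper we work directly from the definition of the Bessel function. We use none of the results just listed, and we prove the form of Baruch's theorem that we need. The only tools are the standard decompositions of $\GL_n$ and of its Haar measure, and duality for additive characters.

The paper is arranged as follows. Section 2 contains the definitions and the main result, Theorem \ref{inte}. In Section 3 we reduce to Whittaker functions of compact support modulo the unipotent subgroup. In Section 4 we extract cancellation by averaging over a torus. The positive integral that remains is estimated in Section 5, and the proof is completed in Section 6. Section 7 records the resulting bound for Kloosterman sums.

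The closest recent work is that of L. Cai, J. Chai, Y. Liu and M. Yang \cite{CCLY26}, who prove the regularity of Bessel distributions on all split $p$-adic groups.\footnote{This result had been announced in the earlier preprint \cite{Chai16}. We do not rely on that argument: its estimate (5.1) and Corollary 6.7 would make the Bessel function bounded near the identity, which fails for $\GL(2)$.} They use a germ expansion \cite{CCL26} and a reduction of Kloosterman sums to a counting problem \cite{CLYY26}. They solve the counting problem by continuing a height zeta function with the Casselman--Shalika and Weyl dimension formulas, and then applying Landau's theorem. Our function $H$ is their Pl\"ucker height, and Proposition \ref{height} is a weighted form of their convergence theorem for $\GL(n)$, proved here by measuring boxes. The weight lets us apply it to the Bessel integral at once, so both reductions disappear. Our argument is specific to $\GL(n)$. Other borrowed ideas are credited where they are used.

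\section{Bessel functions for $\GL(n)$}

Let $F$ be a non-archimedean local field, with ring of integers $\CO$, maximal ideal $\fp=\varpi\CO$ and residue field of order $q$. Fix an additive character $\xi$ of $F$ that is trivial on $\CO$ but not on $\fp^{-1}$. Let $G=\GL_n(F)$ with $n\geq 2$. We write $B=TN$ for the upper triangular subgroup, with $T$ diagonal and $N$ unipotent, and $w$ for the antidiagonal permutation matrix. Put $K=\GL_n(\CO)$ and $K_m=1+M_n(\fp^m)$ for $m\geq1$. On $N$ we use the character and measure
\[
\psi(u)=\xi(u_{1,2}+\cdots+u_{n-1,n}),\qquad du=\prod_{i<j}du_{i,j},\qquad \vol(\CO)=1.
\]
Vectors are rows, $e_1,\dots,e_n$ is the standard basis, and $\langle\cdots\rangle$ denotes the span over $F$. The norm $\|\cdot\|$ of a vector, matrix or exterior product is the largest absolute value of its coordinates.

Let $\CW$ be the space of functions $W:G\to\BC$ that are right invariant under some $K_m$ and satisfy $W(ug)=\psi(u)W(g)$ for $u\in N$. Let $\pi$ be an irreducible smooth generic representation of $G$, with Whittaker model $\CW(\pi,\psi)\subset\CW$. Let $N_1\subset N_2\subset\cdots$ be compact open subgroups of $N$ with union $N$.

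\begin{defn}[\cite{Ba05}]\label{bessel}
For $g\in BwB$, the value $j_\pi(g)$ of the Bessel function is the scalar such that
\[
\lim_{i\to\infty}\int_{N_i}W(gu)\psi(u)^{-1}\,du=j_\pi(g)W(1)\qquad\text{for all }W\in\CW(\pi,\psi).
\]
Outside $BwB$ we put $j_\pi=0$.
\end{defn}

The limit exists by \cite{Ba05}, or by Remark \ref{stable} below. It is a Whittaker functional of $W$, and the uniqueness of such functionals provides the scalar. Our goal is the following theorem, which for $F=\BQ_p$ is \cite[Theorem 2.4]{Mia22}.

\begin{thm}\label{inte}
For every irreducible smooth generic representation $\pi$ of $G=\GL_n(F)$, the function $j_\pi$ belongs to $L^1_{\mathrm{loc}}(G)$.
\end{thm}

Two functions on $G$ are used throughout. Let $\Delta_k(g)$ be the minor of $g$ on its last $k$ rows and first $k$ columns. Let $H_k(g)$ be the norm of the exterior product of its last $k$ rows. Put
\[
D(g)=\prod_{k=1}^{n-1}|\Delta_k(g)|,\qquad H(g)=\prod_{k=1}^{n-1}H_k(g).
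\]
Each $\Delta_k$ is invariant under $N$ on both sides, and $BwB$ is the set where $D\neq0$. We have $H=1$ on $K$ and $D=1$ on $wN$. For $b\in B$,
\begin{equation}\label{equiv}
H(bg)=H(b)H(g),\qquad D(bg)=H(b)D(g),\qquad H(b)=\prod_{i=1}^n|b_{i,i}|^{i-1}.
\end{equation}
In particular,
\begin{equation}\label{factor}
H(bwu)=D(bw)H(wu)\qquad(b\in B,\ u\in N).
\end{equation}

\section{Reduction of Proof}

Let $\CW_c\subset\CW$ be the subspace of functions with compact support modulo $N$. If $W\in\CW_c$, then $W$ is bounded and $H$ is bounded on its support. For such $W$ and $g\in BwB$, define
\[
J_W(g)=\int_N W(gu)\psi(u)^{-1}\,du .
\]
The $k\times k$ minors of the first $k$ rows of $u$ include $1$ and every $u_{k,j}$ with $j>k$, so $H(wu)\geq\|u\|$. By \eqref{factor}, the integrand therefore has compact support. Clearly $|J_W|$ is invariant under $N$ on both sides.

In this section we show that $j_\pi$ is locally of the form $J_W$. This is a form of Baruch's theorem \cite{Ba05}, which E. Lapid and Z. Mao \cite{LM13} extended to split groups. Like Baruch, we begin with a Howe vector (see also \cite{Ro75}). We then control its support by linear algebra.

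\subsection{Reduction Step 1: A Howe vector}

Choose $W_0\in\CW(\pi,\psi)$ with $W_0(1)=1$, and $m\geq1$ such that $W_0$ is right $K_m$-invariant. Put
\[
t=\varpi^m,\qquad d=\diag(1,t^2,t^4,\dots,t^{2n-2}).
\]
Let $E$ be the matrix with $1$ in the positions $(i+1,i)$ and $0$ elsewhere, so that $\psi(u)=\xi(\tr(Eu))$ on $N$. The function
\[
\chi(\kappa)=\xi\big(t^{-2}\tr(E\kappa)\big)
\]
is a character of $K_m$, because $(1+tY)(1+tY')\equiv1+t(Y+Y')$ modulo $t^2$ for integral $Y,Y'$. Define $V,W_1\in\CW(\pi,\psi)$ by
\[
V(g)=\frac{1}{\vol(K_m)}\int_{K_m}W_0(g\kappa d^{-1})\chi(\kappa)^{-1}\,d\kappa,\qquad W_1(g)=V(gd).
\]
Then
\begin{equation}\label{howe}
V(ug\kappa)=\psi(u)\chi(\kappa)V(g)\qquad(u\in N,\ \kappa\in K_m).
\end{equation}

Write $\kappa\in K_m$ as $u\bar b$, with $u\in N\cap K_m$ and $\bar b\in K_m$ lower triangular. Conjugation by $d$ multiplies the $(i,j)$ entry of a matrix by $t^{2(i-j)}$. Hence $d\bar bd^{-1}\in K_m$, and $u'=dud^{-1}$ satisfies $\psi(u')=\chi(u)=\chi(\kappa)$. So the integrand defining $W_1(g)$ is
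\begin{equation}\label{average}
W_0(gd\kappa d^{-1})\chi(\kappa)^{-1}=W_0(gu')\psi(u')^{-1}.
\end{equation}
Taking $g=1$ gives $W_1(1)=1$.

\subsection{Reduction Step 2: The support of the Howe vector}

\begin{lem}\label{support}
If $V(g)\neq0$, then the coset $Ng$ contains a matrix $h$ with
\[
\|h\|\leq|t|^{-2(n-1)}\max_{1\leq k\leq n}|\Delta_k(g)|^{1/k}.
\]
\end{lem}

\begin{proof}
We start with the usual intertwining computation. Let $\fb$ and $\fn$ be the spaces of upper triangular and strictly upper triangular matrices. For $Y\in g^{-1}\fn g\cap tM_n(\CO)$, apply \eqref{howe} to both sides of $(1+gYg^{-1})g=g(1+Y)$. Since $V(g)\neq0$, we get
\[
\xi\big(\tr\big((g^{-1}Eg-t^{-2}E)Y\big)\big)=1 .
\]
Under the pairing $\xi(\tr(XY))$, the annihilators of $g^{-1}\fn g$ and $tM_n(\CO)$ are $g^{-1}\fb g$ and $t^{-1}M_n(\CO)$. Their sum is open, hence closed, so it is the annihilator of the intersection. It therefore contains $g^{-1}Eg-t^{-2}E$. In other words,
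\[
Ag=t^{-2}gX\qquad\text{for some } A\in E+\fb,\quad X\in E+tM_n(\CO).
\]

For $i\geq2$ we have $e_iA\in e_{i-1}+\langle e_i,\dots,e_n\rangle$. Thus the matrix with rows $e_nA^{n-1},\dots,e_nA,e_n$ lies in $N$. Let $h$ be the product of this matrix with $g$, and put $v=e_ng$. The rows of $h$, from the bottom upwards, are
\[
v,\quad t^{-2}vX,\quad t^{-4}vX^2,\quad\dots,\quad t^{-2(n-1)}vX^{n-1}.
\]
As $X$ is integral, $\|h\|\leq|t|^{-2(n-1)}\|v\|$.

Let $k$ be the largest index with $|v_k|=\|v\|$. Right multiplication by $E$ shifts a row one place to the left. So for $0\leq i<k$, the reduction of $v_k^{-1}vX^i$ modulo $\fp$ has $1$ in position $k-i$ and $0$ in all later positions. The first $k$ columns of these $k$ rows thus have unit determinant, and
\[
|\Delta_k(g)|=|\Delta_k(h)|=|t|^{-k(k-1)}\|v\|^k\geq\|v\|^k .\qedhere
\]
\end{proof}

\begin{prop}\label{reduce}
For every compact set $\Omega\subset G$ there is $W\in\CW_c$ such that $j_\pi=J_W$ on $\Omega\cap BwB$.
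\end{prop}

\begin{proof}
As $x$ ranges over $\Omega N$, the element $xd$ ranges over $\Omega dN$. There the $|\Delta_k|$ are bounded above and $|\det|$ is bounded away from $0$. If also $W_1(x)=V(xd)\neq0$, then Lemma \ref{support} gives $xd\in Nh$, with $\|h\|$ bounded above and $|\det h|$ bounded away from $0$. Such $h$ lie in a compact subset of $G$.

Hence there is a compact set $\Omega'$ such that $W_1$ vanishes at all points of $\Omega N$ outside $N\Omega'$. We may assume $\Omega'=\Omega'K$. Then $W=W_1\cdot1_{N\Omega'}$ belongs to $\CW_c$ and agrees with $W_1$ on $\Omega N$. Now apply Definition \ref{bessel} to $W_1$.
\end{proof}

\begin{rmk}\label{stable}
The same argument shows that the limit in Definition \ref{bessel} exists. Construct $W_1$ from an arbitrary $W_0$. By \eqref{average}, the two functions have the same integral over $N_i$ once $N_i\supset d(N\cap K_m)d^{-1}$. By the last proof with $\Omega=\{g\}$, the function $u\mapsto W_1(gu)$ has compact support.
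\end{rmk}

\section{Stevens' averaging}

Stevens \cite[Section 4]{Ste87} observed that a Kloosterman sum on $\GL(n)$, restricted to one torus orbit, factors into Kloosterman sums on $\GL(2)$. We apply his idea directly to the integral $J_W$. Put
\[
\theta=\tfrac12\quad\text{if }\operatorname{char}F\neq2,\qquad\theta=\tfrac14\quad\text{if }\operatorname{char}F=2 .
\]
In particular $\theta=\frac12$ for every $p$-adic field.

\subsection{The $\GL(2)$ Kloosterman integral}

Our constants may depend on $F$, so the classical stationary phase argument for prime power moduli (compare \cite{Sal32}) is enough.

\begin{lem}\label{rankone}
Fix $m\geq1$. Uniformly for $x,y\in F$,
\[
\left|\int_{1+\fp^m}\xi(xz+yz^{-1})\,dz\right|\ll\max(1,|x|,|y|)^{-\theta}.
\]
\end{lem}

\begin{proof}
Substituting $z^{-1}$ for $z$ if necessary, we may assume $|y|\leq|x|$. We may also assume $|x|\geq q^{2m}$, as the bound is trivial otherwise. Let $l\geq m$ be the least integer with $q^{2l}\geq|x|$. For $h\in\fp^l$,
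\[
x(z+h)+y(z+h)^{-1}\equiv xz+yz^{-1}+(x-yz^{-2})h\pmod{\CO}.
\]
So the integral over $z+\fp^l$ vanishes unless $|z^2-y/x|\leq q^l/|x|$. It suffices to bound the measure of the set of such $z$. Any two of its points satisfy
\[
|z-z'|\,|z+z'|\leq q^l/|x|\leq q|x|^{-1/2}.
\]
If $\operatorname{char}F\neq2$, one of the two factors on the left is at least $|2|$. If $\operatorname{char}F=2$, they are equal. In both cases the set lies in two balls of radius $O(|x|^{-\theta})$.
\end{proof}

\subsection{The $\GL(n)$ Kloosterman integral}

\begin{prop}\label{torus}
Fix $W\in\CW_c$. Uniformly for $a\in T$,
\[
|J_W(aw)|\ll\int_N|W(awu)|\prod_{i=1}^{n-1}\max(1,|u_{i,i+1}|)^{-\theta}\,du .
\]
\end{prop}

\begin{proof}
Let $W$ be right $K_m$-invariant. Given $z_1,\dots,z_{n-1}\in1+\fp^m$, define $s=\diag(s_1,\dots,s_n)\in K_m$ by $s_i/s_{i+1}=z_i$ and $s_n=1$. Put $s'=wsw^{-1}$. The substitution $u\mapsto sus^{-1}$ preserves $du$ and gives
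\begin{equation}\label{subst}
J_W(aw)=\int_NW(s'awu)\,\psi(sus^{-1})^{-1}\,du .
\end{equation}
For fixed $u$, write $awu=yb\kappa$ with $y\in N$, $b\in T$ and $\kappa\in K$. Then
\[
s'awu=(s'ys'^{-1})\,b\kappa\,(\kappa^{-1}s'\kappa),
\]
and $\kappa^{-1}s'\kappa\in K_m$ because $K_m$ is normal in $K$. So the integrand of \eqref{subst} equals
\[
W(b\kappa)\prod_{i=1}^{n-1}\xi\big(y_{n-i,n-i+1}\,z_i^{-1}-u_{i,i+1}\,z_i\big),
\]
where $|W(b\kappa)|=|W(awu)|$. Average \eqref{subst} over $z_1,\dots,z_{n-1}$, interchange the integrals, and apply Lemma \ref{rankone} to each $z_i$.
\end{proof}

\section{Estimating a height integral for $\GL(n)$}

The case $\eta=0$ of the next proposition is the convergence of the Gindikin--Karpelevich integral. That some decay in the entries $u_{i,i+1}$ improves the convergence of such integrals is known from \cite[Section 6.3]{SV17}, \cite[Appendix B]{BP20} and \cite{CCLY26}. We give a direct proof.

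\begin{prop}\label{height}
Let $\epsilon$ and $\eta$ be real numbers with $\epsilon<\eta$ and $0\leq\eta<1/\lfloor n^2/4\rfloor$. Then
\[
\int_NH(wu)^{-1+\epsilon}\prod_{i=1}^{n-1}|u_{i,i+1}|^{-i(n-i)\eta}\,du<\infty .
\]
\end{prop}

We use one fact about the norm. By the Iwasawa decomposition, every flag of subspaces of $F^k$ is spanned by initial segments of some $\CO$-basis of $\CO^k$. Passing to such an \emph{adapted} basis changes neither norms nor volumes. Computing in it shows that, for independent vectors $y_1,\dots,y_l$,
\begin{equation}\label{wedge}
\|x\wedge y_1\wedge\cdots\wedge y_l\|=\dist(x,\langle y_1,\dots,y_l\rangle)\cdot\|y_1\wedge\cdots\wedge y_l\| .
\end{equation}

\begin{proof}[Proof of Proposition \ref{height}]
Let $r_1,\dots,r_n$ be the rows of $u$. For $1\leq i\leq j\leq n$ put
\[
R_{i,j}=\dist(r_i,\langle r_{i+1},\dots,r_j\rangle),\qquad P_i=\prod_{j=i}^nR_{i,j}.
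\]
The $R_{i,j}$ are powers of $q$, and $\|r_i\|=R_{i,i}\geq R_{i,i+1}\geq\cdots\geq R_{i,n}=1$. The product $P_i$ depends only on $r_i,\dots,r_n$, and $P_n=1$. By \eqref{wedge}, we have $H_j(wu)=\|r_1\wedge\cdots\wedge r_j\|=R_{1,j}\cdots R_{j,j}$. Hence
\[
H(wu)=P_1P_2\cdots P_{n-1}.
\]
We claim that for $1\leq i<n$, uniformly in $r_{i+1},\dots,r_n$,
\begin{equation}\label{row}
\int P_i^{-1+\epsilon+(i-1)\eta}\,|u_{i,i+1}|^{-i(n-i)\eta}\,dr_i\ll P_{i+1}^{\,i\eta},
\end{equation}
where $dr_i=\prod_{j>i}du_{i,j}$. The proposition follows by integrating over $r_1,r_2,\dots,r_{n-1}$ in this order.

To prove \eqref{row}, put $U_j=\langle r_{i+1},\dots,r_j\rangle$. This gives a fixed flag
\[
0=U_i\subset U_{i+1}\subset\cdots\subset U_n=\langle e_{i+1},\dots,e_n\rangle .
\]
Write $r_i=e_i+x$ with $x\in U_n$. Then $R_{i,j}=\max(1,\dist(x,U_j))$ and $u_{i,i+1}=x_{i+1}$. Fix powers of $q$
\[
\rho_i\geq\rho_{i+1}\geq\cdots\geq\rho_{n-1}\geq1,
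\]
and let $\rho$ be their product. Consider the set of $x$ with $R_{i,j}=\rho_j$ for $i\leq j<n$. On this set $P_i=\rho$, and the set is contained in
\[
\Lambda=\{x\in U_n:\ \dist(x,U_j)\leq\rho_j\text{ for } i\leq j<n\}.
\]
If $c_{i+1},\dots,c_n$ are the coordinates of $x$ in a basis adapted to the flag, then $\dist(x,U_j)=\max_{l>j}|c_l|$. So $\Lambda$ is the box $|c_{j+1}|\leq\rho_j$ ($i\leq j<n$), a lattice of volume $\rho$.

The linear form $x\mapsto x_{i+1}$ maps $\Lambda$ onto a fractional ideal $\{c\in F:|c|\leq\sigma\}$, with $\sigma$ a power of $q$. It carries the Haar probability measure of $\Lambda$ to that of this ideal. With $\alpha=i(n-i)\eta<1$, we obtain
\begin{equation}\label{mean}
\int_\Lambda|x_{i+1}|^{-\alpha}\,dx=\rho\,\sigma^{-\alpha}\int_\CO|c|^{-\alpha}\,dc\ll\rho\,\sigma^{-\alpha}.
\end{equation}

It remains to bound $\sigma$ from below. Let $i\leq j<n$. By the definition of $R_{i+1,j+1}$, there is a vector $v\in r_{i+1}+\langle r_{i+2},\dots,r_{j+1}\rangle$ of norm $R_{i+1,j+1}$. It lies in $U_{j+1}$ and has $v_{i+1}=1$. Every vector of $U_{j+1}$ of norm $\rho_j$ belongs to $\Lambda$, since $\rho_l\geq\rho_j$ for $l\leq j$. Scaling $v$ to have this norm shows that $\sigma\geq\rho_j/R_{i+1,j+1}$. The product of these $n-i$ inequalities is
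\[
\sigma^{n-i}\geq\rho/P_{i+1}.
\]
By \eqref{mean}, the set under consideration thus contributes
\[
\ll\rho^{-1+\epsilon+(i-1)\eta}\cdot\rho\cdot(P_{i+1}/\rho)^{i\eta}=\rho^{\epsilon-\eta}P_{i+1}^{\,i\eta}
\]
to the left side of \eqref{row}. The sum of $\rho^{\epsilon-\eta}$ over all choices of $\rho_i,\dots,\rho_{n-1}$ is at most $(1-q^{\epsilon-\eta})^{-(n-i)}$. This proves \eqref{row}.
\end{proof}

\section{Proof of Local Integrability}

We apply Proposition \ref{height} twice, first to bound $J_W$ and then to integrate the bound. Put
\[
\epsilon_n=\frac{\theta}{\lfloor n^2/4\rfloor}.
\]

\begin{thm}\label{bound}
Fix $W\in\CW_c$ and $0<\epsilon<\epsilon_n$. Uniformly for $g\in BwB$,
\[
|J_W(g)|\ll D(g)^{-1+\epsilon}.
\]
\end{thm}

\begin{proof}
Both sides are invariant under $N$ on the left and right, so we may take $g=aw$ with $a\in T$. Since $W$ is bounded and $H$ is bounded on its support, we have $|W|\ll H^{-1+\epsilon}$ on $G$. Since $0\leq i(n-i)\epsilon_n\leq\theta$, we have $\max(1,|x|)^{-\theta}\leq|x|^{-i(n-i)\epsilon_n}$ for $x\in F^\times$. So Proposition \ref{torus} and \eqref{factor} give
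\[
|J_W(aw)|\ll D(aw)^{-1+\epsilon}\int_NH(wu)^{-1+\epsilon}\prod_{i=1}^{n-1}|u_{i,i+1}|^{-i(n-i)\epsilon_n}\,du .
\]
The integral does not depend on $a$, and it is finite by Proposition \ref{height} with $\eta=\epsilon_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{inte}]
On the open set $BwB$, the function $j_\pi$ is a pointwise limit of continuous functions, so it is measurable. Fix $0<\epsilon<\epsilon_n$. By Proposition \ref{reduce} and Theorem \ref{bound}, it suffices to show that $D^{-1+\epsilon}$, extended by zero outside $BwB$, is locally integrable. The open sets $bK$ with $b\in B$ cover $G$, so by \eqref{equiv} we need only integrate over $K$.

Let $\delta(b)=\prod_i|b_{i,i}|^{n+1-2i}$ be the modulus character of $B$. We recall the standard comparison of Iwasawa and Bruhat coordinates \cite[Section I.1]{Wal03}. There is a constant $C>0$ such that
\[
\int_K\phi(\kappa)\,d\kappa=C\int_N\phi(wu)\,du
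\]
for every measurable $\phi\geq0$ on $G$ satisfying $\phi(bg)=\delta(b)\phi(g)$. We have $\delta(b)=|\det b|^{n-1}H(b)^{-2}$, so by \eqref{equiv} we may take
\[
\phi=|\det|^{n-1}D^{-1+\epsilon}H^{-1-\epsilon}.
\]
This yields
\[
\int_KD(\kappa)^{-1+\epsilon}\,d\kappa=C\int_NH(wu)^{-1-\epsilon}\,du .
\]
The right side is finite by Proposition \ref{height}, with $\eta=0$ and $-\epsilon$ in place of $\epsilon$.
\end{proof}

\section{An application of Theorem \ref{bound}}

The nontrivial bound for Kloosterman sums, from which \cite{Mia22} deduces local integrability, is here a by-product. Put $K_0=K$ and fix $m\geq0$. For $c=\diag(c_1,\dots,c_n)\in T$, define integers $a_k$ by $|c_1\cdots c_k|=q^{-a_k}$. Let
\[
Kl_m(c)=\sum\psi(u_1)\psi(u_2),
\]
where $u_1wcu_2$, with $u_1,u_2\in N$, runs over $(N\cap K_m)\bs(NwcN\cap K_m)/(N\cap K_m)$.

\begin{cor}
Let $0<\epsilon<\epsilon_n$. For fixed $f\in C_c^\infty(G)$ and all $g\in BwB$,
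\[
\left|\int_{N\times N}f(u_1gu_2)\psi(u_1u_2)^{-1}\,du_1\,du_2\right|\ll D(g)^{-1+\epsilon}.
\]
In particular $|Kl_m(c)|\ll q^{(1-\epsilon)(a_1+\cdots+a_{n-1})}$, with a constant depending only on $F$, $n$, $m$ and $\epsilon$.
\end{cor}

\begin{proof}
The function $W(g)=\int_Nf(ug)\psi(u)^{-1}du$ lies in $\CW_c$, and the double integral is $J_W(g)$. So the first bound is Theorem \ref{bound}. For $f=1_{K_m}$ and $g=wc$, the double integral equals $\vol(N\cap K_m)^2\,\overline{Kl_m(c)}$, and $D(wc)=q^{-(a_1+\cdots+a_{n-1})}$.
\end{proof}

\begin{rmk}
Over a $p$-adic field, $\epsilon_n=\frac12,\frac14,\frac18,\frac1{12}$ for $n=2,3,4,5$. The saving in \cite[Theorem 5.1]{Mia22} is $1/(4n^2-18n+22)$, which equals $\epsilon_n$ for $n\leq3$ and is smaller for $n\geq4$. The appendix of that paper obtains $\frac18$ for $n=4$. Those bounds come with explicit constants. Ours does not, and we claim no uniformity in $p$. For bounds suited to global applications, see V. Blomer and S. H. Man \cite{BM24} and J. Linn \cite{Lin24}.
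\end{rmk}

\end{document}
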